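# A short proof of Shvedov's approximation theorem for strongly singular evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point potential in dimension $d\ge4$, or more generally a strongly singular rank-one perturbation of a positive operator, is realized by a self-adjoint operator $H$ in a Pontryagin space. Shvedov proved that the Schrödinger, parabolic and hyperbolic evolutions generated by $H$ are limits of explicit regular systems of higher order in time. We give a short proof under the original hypotheses. In suitable coordinates the inverse of the regularized generator is given by the formula that defines $H^{-1}$, so it converges in norm. One finite-rank identity bounds the Schrödinger groups uniformly, and Duhamel's formula finishes the proof. The parabolic and hyperbolic cases need one more inequality for a quadratic form.

**Keywords:** singular perturbation, Pontryagin space, counterterms, Schrödinger equation, generalized strong convergence.

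## 1. Introduction

**1.** Ultraviolet divergences, and their removal by counterterms, already occur for a quantum particle with the Hamiltonian $-\Delta+a+g\delta(\mathbf x)$ in $L^2(\mathbb R^d)$. The abstract form of this expression is
$$T+g\chi(\chi,\cdot). \tag{1.1}$$
Here $T\ge a>0$ is self-adjoint in a Hilbert space $\mathcal H$. Let $\mathcal H^l$ be the associated scale of spaces, with norms $\|T^{l/2}\psi\|$. We assume $\chi\in\mathcal H^{-k-1}\setminus\mathcal H^{-k}$ for an integer $k\ge1$. For the point potential, $k=[d/2]$. When $k=1$, extension theory gives (1.1) a meaning in $\mathcal H$ [1, 2].

**2.** When $k\ge2$ the space has to be enlarged. Indefinite metrics were proposed for such problems by Berezin [3] and Shirokov [4], among others. Shondin [5] realized (1.1) as a self-adjoint operator $H$ in a Pontryagin space with $m=[k/2]$ negative squares; see [6, 7] for later developments. This defines the equations
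$$\mathcal Dx=Hx,\qquad \mathcal D=i\frac d{dt},\quad-\frac d{dt}\quad\text{or}\quad-\frac{d^2}{dt^2}. \tag{1.2}$$

**3.** For $k=1$ one can approximate $H$ by regular rank-one perturbations [8, 9]. For arbitrary $k$, Shvedov [10] introduced the systems
$$\mathcal D\psi=T\psi+c\chi_n,\qquad\sum_{j=0}^{k-1}z_{j,n}\mathcal D^jc=(\chi_n,\psi), \tag{1.3}$$
with $\chi_n\in\mathcal H$ and real counterterms $z_{j,n}$. He proved that their evolution operators converge to those of (1.2). The Schrödinger case is his main theorem.

Approximation of these models was taken up again by Shondin [11] and by Dijksma, Luger and Shondin [12]. The proof in [10] is the only one we know for the three theorems on evolution operators, so we compare with it. It uses about thirty auxiliary lemmas. They count negative squares, compare norms, compute the resolvents at a general spectral point, identify the limit as a pseudoresolvent, and estimate the resolvents for large spectral parameter.

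**4.** We compute only at the spectral point $0$. There the regularized and singular operators are given by the same formula with different data. Norm convergence is then evident, and the comparison of norms reduces to the convergence of one quadratic form. The identity (4.1) gives stability of the Schrödinger evolution. For the other two equations, a direct form inequality replaces the resolvent estimates.

Several ingredients come from [10]: the coordinates $Q_n$, their use to transport the inner product and the resolvent, and the idea of splitting the generator into a self-adjoint and a bounded part. We prove everything we need about them. The last step is the classical argument of Trotter and Kato [13, 14]. The only results quoted are basic facts on norms in a Pontryagin space (Section 2.1) and on bounded perturbations of generators (Section 4).

## 2. Formulation of results

### 2.1. The singular equations

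Inner products are antilinear in the first argument. Since $2m\le k\le2m+1$, we have $T^{-m-1}\chi\in\mathcal H$ and $T^{-m}\chi\notin\mathcal H$. Fix real numbers $g_1=-1/\alpha\ne0$ and $g_2,\dots,g_k$, which replace the divergent quantities $(\chi,T^{-l}\chi)$. For $l>k$ put $g_l=(\chi,T^{-l}\chi)$.

The Pontryagin space of [5] is $\mathcal B=\mathbb C^m\oplus\mathbb C^m\oplus\mathcal H$, with elements $x=(\gamma,\rho,\varphi)$ and the form
$$\langle x,x\rangle=\sum_{s,u=1}^mg_{s+u}\bar\gamma_s\gamma_u-2\operatorname{Re}\sum_{s=1}^m\bar\gamma_s\rho_s+(\varphi,\varphi). \tag{2.1}$$
The triple $x$ stands for $\varphi-\sum_{s=1}^m\gamma_sT^{-s}\chi$, and $\rho_s$ stands for $(T^{-s}\chi,\varphi)$.

The operator $H$ is defined through its inverse $R=T^{-1}+\alpha T^{-1}\chi\langle T^{-1}\chi,\cdot\rangle$. This sends $x$ to $T^{-1}\varphi-\sum_{s=0}^m\gamma_sT^{-s-1}\chi$, where $\gamma_0=-\alpha\langle T^{-1}\chi,x\rangle$. In coordinates, $R$ is therefore the bounded operator $x\mapsto(\tilde\gamma,\tilde\rho,\tilde\varphi)$ with
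$$\tilde\gamma_s=\gamma_{s-1},\qquad\tilde\rho_s=\rho_{s+1}-g_{m+s+1}\gamma_m,\qquad\tilde\varphi=T^{-1}\varphi-\gamma_mT^{-m-1}\chi. \tag{2.2}$$
The auxiliary numbers $\rho_{m+1}$ and $\gamma_0$ are determined by
$$\rho_{m+1}=(T^{-m-1}\chi,\varphi),\qquad\sum_{s=0}^mg_{s+1}\gamma_s=\rho_1. \tag{2.3}$$
These formulas include the case $m=0$.

**Lemma 2.1.** *The operator $R$ is symmetric for the form (2.1), is injective, and has dense range.*

Put $H=R^{-1}$. We use two standard facts about a Pontryagin space with $m$ negative squares [15, Ch. IX]. Every dense subspace contains vectors $e_1,\dots,e_m$ with $\langle e_i,e_j\rangle=-\delta_{ij}$. For any such vectors,
$$\|x\|^2=\langle x,x\rangle+2\sum_{j=1}^m|\langle e_j,x\rangle|^2 \tag{2.4}$$
defines a Hilbert norm, equivalent here to the norm of the direct sum. We fix such vectors in $D(H)$ and denote their span by $\mathcal L$.

### 2.2. The approximating systems and their convergence

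Put $z_{j,n}=0$ for $j\ge k$, and $g_l^{(n)}=z_{l-1,n}+(\chi_n,T^{-l}\chi_n)$. The hypothesis throughout is
$$\chi_n\to\chi\ \text{ in }\mathcal H^{-k-1},\qquad g_l^{(n)}\to g_l\quad(1\le l\le k). \tag{2.5}$$
It implies
$$g_l^{(n)}\to g_l\ \ (l\ge1),\qquad T^{-m-1}\chi_n\to T^{-m-1}\chi\ \text{ in }\mathcal H,\qquad\|T^{-k/2}\chi_n\|\to\infty. \tag{2.6}$$
If the last relation failed, a subsequence of $\chi_n$ would converge weakly in $\mathcal H^{-k}$, and its limit would be $\chi\notin\mathcal H^{-k}$. In particular $z_{k-1,n}\to-\infty$. We consider only large $n$, so that $z_{k-1,n}\ne0$ and $g_1^{(n)}\ne0$.

Let $\mathcal B_n=\mathbb C^{k-1}\oplus\mathcal H$, with elements $\Phi=(c^0,\dots,c^{k-2},\psi)$ and the form
$$[\Phi,\Phi]=(\psi,\psi)+\sum_{i,j=0}^{k-2}z_{i+j+1,n}\,\overline{c^i}\,c^j. \tag{2.7}$$
With $c^j=\mathcal D^jc$, system (1.3) becomes $\mathcal D\Phi=A_n\Phi$. Here $D(A_n)=\mathbb C^{k-1}\oplus D(T)$ and
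$$A_n\Phi=(c^1,\dots,c^{k-1},T\psi+c^0\chi_n),$$
where $c^{k-1}$ is determined by the constraint
$$\sum_{j=0}^{k-1}z_{j,n}c^j=(\chi_n,\psi). \tag{2.8}$$
In [10] this operator is written $\hat Z_n^{-1}\hat H_n$.

Define $Q_n:\mathcal B_n\to\mathcal B$ by $Q_n\Phi=(\gamma,\rho,\varphi)$, where
$$\gamma_s=c^{s-1},\qquad\varphi=\psi+\sum_{s=1}^m\gamma_sT^{-s}\chi_n,\qquad\rho_s=(T^{-s}\chi_n,\varphi)-\sum_{j\ge m}z_{s+j,n}c^j. \tag{2.9}$$
The equations for $\rho_{k-1-m},\dots,\rho_1$ form a triangular system for $c^m,\dots,c^{k-2}$ with diagonal entries $-z_{k-1,n}$. So $Q_n$ is injective. We define $P_n:\mathcal B\to\mathcal B_n$ as follows.

- For $k=2m+1$, the map $Q_n$ is onto, and $P_n=Q_n^{-1}$.
- For $k=2m$, its range is the hyperplane $\rho_m=(\xi_n,\varphi)$, where $\xi_n=T^{-m}\chi_n$, and
$$P_n(\gamma,\rho,\varphi)=Q_n^{-1}\Big(\gamma,\ \rho,\ \varphi+\frac{\rho_m-(\xi_n,\varphi)}{\|\xi_n\|^2}\,\xi_n\Big). \tag{2.10}$$

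These are the hypotheses and the maps of [10]. (The arXiv text has $g_s$ for $g_{s+1}$ in its (1.9), and $\psi_n$ for $\varphi_n$ in its (2.4). We follow its (3.8) and (3.10), which its proofs use.)

Call subspaces $\mathcal L_n\subset\mathcal B_n$ *admissible* if they are spanned by vectors $e_1^n,\dots,e_m^n$ with $Q_ne_j^n\to e_j$.

**Lemma 2.2.** *Let $\mathcal L_n$ be admissible. For large $n$ the form (2.7) is negative definite on $\mathcal L_n$. Let $J_n$ equal $-1$ on $\mathcal L_n$ and $1$ on its orthogonal complement for this form. Then, for large $n$, $\|\Phi\|_n^2=[\Phi,J_n\Phi]$ defines a Hilbert norm on $\mathcal B_n$, and*
$$\tfrac12\|Q_n\Phi\|\le\|\Phi\|_n\le2\|Q_n\Phi\|.$$

**Lemma 2.3.** *The operators $Q_nP_n$ are uniformly bounded and converge strongly to $1$. The subspaces $P_n\mathcal L$ are admissible. So are the subspaces $(A_n+\lambda)^{-1}P_n(H+\lambda)\mathcal L$, whenever $H+\lambda$ has a bounded inverse.*

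The norms in [10] come from the last choice with large $\lambda>0$. That all such $\lambda$ qualify is checked at the end of Section 4.

Fix any admissible subspaces. Following [13], operators $X_n$ in $\mathcal B_n$ are said to converge *$\{P_n\}$-strongly* to an operator $X$ in $\mathcal B$ if
$$\|X_nP_nx-P_nXx\|_n\to0\qquad\text{for every }x\in\mathcal B.$$
The existence of all the evolution operators below is shown in Section 4.

**Theorem 1.** *The operators $U_n(t)=e^{-itA_n}$ converge $\{P_n\}$-strongly to $U(t)=e^{-itH}$, uniformly for $t$ in bounded subsets of $\mathbb R$.*

**Corollary.** *If $\|\Phi_n-P_nx\|_n\to0$, then $\|U_n(t)\Phi_n-P_nU(t)x\|_n\to0$.*

**Theorem 2.** *The operators $e^{-tA_n}$ converge $\{P_n\}$-strongly to $e^{-tH}$, uniformly for $t$ in bounded subsets of $[0,\infty)$.*

Write the solution of $-\ddot x=Hx$ as $V(t)x(0)+W(t)\dot x(0)$. Define $V_n(t)$ and $W_n(t)$ in the same way from $A_n$.

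**Theorem 3.** *The operators $V_n(t)$ and $W_n(t)$ converge $\{P_n\}$-strongly to $V(t)$ and $W(t)$, uniformly for $t$ in bounded subsets of $\mathbb R$.*

## 3. Approximation of the space and of the inverse operator

Here we place all the problems in the single space $\mathcal B$ and prove Lemmas 2.1–2.3.

**1.** We begin with the singular operator.

*Proof of Lemma 2.1.* By (2.1) and (2.2),
$$\langle x,Rx\rangle=\sum_{s=1}^m\bar\gamma_s\Big(\sum_{u=0}^mg_{s+u+1}\gamma_u-\rho_{s+1}\Big)-\sum_{s=0}^m\gamma_s\bar\rho_{s+1}+(\varphi,T^{-1}\varphi).$$
The bracket vanishes for $s=0$ by (2.3). Hence
$$\langle x,Rx\rangle=\sum_{s,u=0}^mg_{s+u+1}\bar\gamma_s\gamma_u-2\operatorname{Re}\sum_{s=0}^m\bar\gamma_s\rho_{s+1}+(\varphi,T^{-1}\varphi). \tag{3.1}$$
This is real, so $R$ is symmetric.

If $Rx=0$, then $\varphi=\gamma_mT^{-m}\chi$. Since $T^{-m}\chi\notin\mathcal H$, both $\gamma_m$ and $\varphi$ vanish. The remaining equations (2.2) and (2.3) give $x=0$. By symmetry, a vector orthogonal to the range of $R$ lies in its kernel, so the range is dense. ∎

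**2.** Let $\langle\cdot,\cdot\rangle_n$ and $R_n$ be the form and the operator on $\mathcal B$ given by (2.1)–(2.3), with $\chi_n,g_l^{(n)}$ in place of $\chi,g_l$. They satisfy (3.1) with the same replacement. The formulas involve only the vector $T^{-m-1}\chi_n$ and finitely many numbers $g_l^{(n)}$. So (2.6) and $g_1\ne0$ give
$$\langle\cdot,\cdot\rangle_n\to\langle\cdot,\cdot\rangle\quad\text{and}\quad R_n\to R\qquad\text{in norm}. \tag{3.2}$$

**Lemma 3.1.** *We have $[\Phi,\Phi]=\langle Q_n\Phi,Q_n\Phi\rangle_n$. The map $A_n:D(A_n)\to\mathcal B_n$ is bijective, and $Q_nA_n^{-1}=R_nQ_n$.*

*Proof.* Write $z_j=z_{j,n}$. Substitute $\psi=\varphi-\sum_{s=1}^m\gamma_sT^{-s}\chi_n$ in (2.7). The terms with $i,j\ge m$ vanish because $2m+1\ge k$. What remains is
$$\sum_{s,u=1}^m\big\{(\chi_n,T^{-s-u}\chi_n)+z_{s+u-1}\big\}\bar\gamma_s\gamma_u-2\operatorname{Re}\sum_{s=1}^m\bar\gamma_s\Big\{(T^{-s}\chi_n,\varphi)-\sum_{j\ge m}z_{s+j}c^j\Big\}+(\varphi,\varphi).$$
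This proves the first claim.

Now use the formula for $\rho_s$ in (2.9) also for $s=0$ and $s=m+1$. For $s=m+1$ it agrees with the convention (2.3). The same substitution turns the constraint (2.8) into
$$\rho_0=\sum_{s=1}^mg_s^{(n)}\gamma_s. \tag{3.3}$$

Given $\Phi$, the equation $A_n\tilde\Phi=\Phi$ consists of
$$\tilde c^{\,j}=c^{j-1}\quad(1\le j\le k-1),\qquad\tilde\psi=T^{-1}\psi-\tilde c^{\,0}T^{-1}\chi_n,$$
and the constraint for the quantities with a tilde. The only unknown is $\tilde c^{\,0}$; call it $\gamma_0$. Then $\tilde c^{\,s}=\gamma_s$ for $0\le s\le m$, and (2.9) gives $\tilde\gamma_s=\gamma_{s-1}$ together with
$$\tilde\varphi=T^{-1}\psi-\gamma_0T^{-1}\chi_n+\sum_{s=1}^m\gamma_{s-1}T^{-s}\chi_n=T^{-1}\varphi-\gamma_mT^{-m-1}\chi_n,$$
$$\tilde\rho_s=(T^{-s}\chi_n,\tilde\varphi)-z_{s+m}\gamma_m-\sum_{j\ge m}z_{s+1+j}c^j=\rho_{s+1}-g^{(n)}_{m+s+1}\gamma_m\qquad(0\le s\le m).$$
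The constraint (3.3) for $\tilde\Phi$ thus reads $\rho_1=\sum_{s=0}^mg_{s+1}^{(n)}\gamma_s$. It determines $\gamma_0$ uniquely, since $g_1^{(n)}\ne0$. These are exactly the formulas defining $R_n$. ∎

**3.** From now on we identify $\mathcal B_n$ with its image under $Q_n$. Thus $\mathcal B_n$ is a closed subspace of $\mathcal B$ of codimension at most one. Its form is $\langle\cdot,\cdot\rangle_n$, and $A_n^{-1}$ is the restriction of $R_n$.

*Proof of Lemma 2.2.* By (3.2), $\langle e_i^n,e_j^n\rangle_n\to-\delta_{ij}$, so the form is negative definite on $\mathcal L_n$ for large $n$. The Gram–Schmidt process changes the basis by a matrix tending to the identity. We may therefore assume $\langle e_i^n,e_j^n\rangle_n=-\delta_{ij}$. Then
$$J_nx=x+2\sum_je_j^n\langle e_j^n,x\rangle_n,\qquad\|x\|_n^2=\langle x,x\rangle_n+2\sum_j|\langle e_j^n,x\rangle_n|^2. \tag{3.4}$$
The last expression makes sense on all of $\mathcal B$, and converges to (2.4) uniformly on the unit ball. This gives the two inequalities. Completeness follows because $\mathcal B_n$ is closed. ∎

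*Proof of Lemma 2.3.* For odd $k$ we now have $P_n=1$. For even $k$, the correction to $\varphi$ in (2.10) has norm
$$\frac{|\rho_m-(\xi_n,\varphi)|}{\|\xi_n\|}\le\frac{|\rho_m|}{\|\xi_n\|}+\|\varphi\|,$$
and $\|\xi_n\|\to\infty$ by (2.6). So the $P_n$ are uniformly bounded. For $\varphi\in D(T)$ the numbers $(\xi_n,\varphi)=(T^{-m-1}\chi_n,T\varphi)$ converge, and the correction tends to zero. By density, $P_n\to1$ strongly. In particular the $P_n\mathcal L$ are admissible.

If $H+\lambda$ has a bounded inverse, so does $1+\lambda R$, and so does $1+\lambda R_n$ for large $n$. The last operator maps $\mathcal B_n$ into itself, hence onto itself, because the codimension is finite. Thus $(A_n+\lambda)^{-1}$ is the restriction of $R_n(1+\lambda R_n)^{-1}$, which tends to $(H+\lambda)^{-1}$ in norm. Hence $(A_n+\lambda)^{-1}P_n(H+\lambda)e_j\to e_j$. ∎

## 4. Uniform bounds for the evolution operators

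By Lemma 2.2, the theorems do not depend on which admissible subspaces are used. We take the span of the vectors $R_nP_nHe_j$. These vectors lie in $D(A_n)$ and tend to $e_j$, and their images $P_nHe_j$ under $A_n$ are bounded. The orthonormalized vectors $e_j^n$ in (3.4) keep all three properties. In this section we also allow $n=\infty$, which refers to $\mathcal B$, $H$, $R$, $e_j$ and the data $\chi,g_l$.

We use the bounded perturbation theorem [14, Ch. IX, §2], [16, §3.14] in the following form. Let $K$ be self-adjoint in a Hilbert space, let $\|B\|\le b$, and put $A=K+B$.

**(a)** The operator $-iA$ generates a strongly continuous group, and $\|e^{-itA}\|\le e^{b|t|}$.

**(b)** If $K\ge0$, then $-A$ generates a strongly continuous semigroup, and $\|e^{-tA}\|\le e^{bt}$. Also, the Cauchy problem for $-\ddot x=Ax$ is well posed, with $\|V(t)\|\le\cosh(t\sqrt b)$ and $W(t)=\int_0^tV(s)\,ds$.

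The bounds come from iterating Duhamel's formula. For $V$ one uses $\|K^{-1/2}\sin(tK^{1/2})\|\le|t|$.

**1.** The Schrödinger equation needs only the following lemma.

**Lemma 4.1.** *For large $n\le\infty$ we have $A_n=K_n+B_n$, where $K_n=A_nJ_n$ is self-adjoint in $(\mathcal B_n,\|\cdot\|_n)$ and $\sup_n\|B_n\|_n<\infty$.*

*Proof.* By (3.4), $J_n$ preserves $D(A_n)$ and
$$A_n=A_nJ_n-2\sum_{j=1}^m(A_ne_j^n)\,\langle e_j^n,\cdot\rangle_n. \tag{4.1}$$
The second term is $B_n$. It is uniformly bounded because the vectors $e_j^n$ and $A_ne_j^n$ are.

Since $J_n^2=1$, the operator $K_n$ has the bounded inverse $J_nR_n$ on $\mathcal B_n$. In the Hilbert inner product, the quadratic form of this inverse is
$$\langle x,J_nK_n^{-1}x\rangle_n=\langle x,R_nx\rangle_n. \tag{4.2}$$
It is real by (3.1). So $K_n^{-1}$ is self-adjoint, and hence so is $K_n$. ∎

By (a), the groups $U_n(t)$ and $U(t)$ exist and are bounded uniformly in $n$ on bounded time intervals.

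**2.** For the other two equations we need a lower bound for $K_n$.

**Lemma 4.2.** *There is a constant $C$ such that $\langle x,R_nx\rangle_n\ge-C\|R_nx\|^2$ for all $x\in\mathcal B$ and all large $n\le\infty$.*

*Proof.* Put
$$y=R_nx,\qquad c=\gamma_m,\qquad\eta_n=T^{-m-1}\chi_n,\qquad\beta_n=g^{(n)}_{2m+1},\qquad r_s=\rho_{s+1}-g^{(n)}_{m+s+1}c.$$
The numbers $\gamma_0,\dots,\gamma_{m-1}$ and $r_1,\dots,r_m$ are coordinates of $y$, and $r_0=\sum_{s<m}g^{(n)}_{s+1}\gamma_s$ by (2.3). All of them are $O(\|y\|)$, uniformly in $n$. Formula (3.1) can be written as
$$\langle x,R_nx\rangle_n=\sum_{s,u=0}^{m-1}g^{(n)}_{s+u+1}\bar\gamma_s\gamma_u-2\operatorname{Re}\sum_{s=0}^{m-1}\bar\gamma_sr_s+q=O(\|y\|^2)+q,$$
where
$$q=\|T^{-1/2}\varphi\|^2-2\operatorname{Re}\,\bar c\,(\eta_n,\varphi)+\beta_n|c|^2.$$

If $k=2m$, then $\beta_n=\|T^{1/2}\eta_n\|^2$, and so $q=\|T^{-1/2}\varphi-cT^{1/2}\eta_n\|^2\ge0$.

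Let $k=2m+1$ and $M=1+\sup_n|\beta_n|$. Since $(\eta_n,\varphi)=\beta_nc+r_m$, we have
$$q\ge\|T^{-1/2}\varphi\|^2-M|c|^2-|r_m|^2.$$
Now $\eta_\infty\notin D(T^{1/2})$, because $\chi\notin\mathcal H^{-k}$. So the functional $h\mapsto(h,\eta_\infty)$ is unbounded for the norm $\|T^{-1/2}h\|$. Fix $h\in\mathcal H$ with $|(h,\eta_\infty)|>1$ and $2M\|T^{-1/2}h\|^2\le1$. Then $|(h,\eta_n)|\ge1$ for large $n$.

Pair the identity $c\eta_n=T^{-1}\varphi-\tilde\varphi$ with $h$, where $\tilde\varphi$ is the last coordinate of $y$. This gives
$$M|c|^2\le\|T^{-1/2}\varphi\|^2+2M\|h\|^2\|\tilde\varphi\|^2.$$
Hence $q\ge-2M\|h\|^2\|\tilde\varphi\|^2-|r_m|^2$, and the right side is $O(\|y\|^2)$. ∎

The operator $J_n$ preserves $\|\cdot\|_n$, so $\|R_nx\|\le2\|K_n^{-1}x\|_n$ for $x\in\mathcal B_n$. Lemma 4.2 and (4.2) therefore give $K_n\ge-4C$. After moving a constant from $B_n$ to $K_n$, we have $K_n\ge0$ and $\|B_n\|_n\le b$, with $b$ independent of $n$.

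By (b), the operators in Theorems 2 and 3 exist and are bounded uniformly in $n$ on bounded time intervals. Also, $H+\lambda=K_\infty+\lambda+B_\infty$ has a bounded inverse for every $\lambda>b$. So the norms of [10] are among those covered by Lemma 2.3.

## 5. Convergence of the evolution operators

It remains to apply Duhamel's formula. Put
$$D_n=R_nP_n-P_nR:\ \mathcal B\to\mathcal B_n.$$
By (3.2) and Lemma 2.3, the $D_n$ are uniformly bounded and tend to zero strongly. Hence they tend to zero uniformly on compact sets.

*Proof of Theorem 1.* For $f\in\mathcal B$ let $u(t)=U(t)f$ and
$$v_n(t)=R_nP_nRu(t)=P_nU(t)R^2f+D_nRu(t).$$
The function $Ru$ is continuously differentiable, with $i(Ru)'=u$. Also $v_n(t)\in D(A_n)$ and $A_nv_n=P_nRu$. Therefore $i\dot v_n-A_nv_n=D_nu$. Integrating the derivative of $s\mapsto U_n(t-s)v_n(s)$ gives
$$\big(P_nU(t)-U_n(t)P_n\big)R^2f=U_n(t)D_nRf-D_nRu(t)-i\int_0^tU_n(t-s)D_nu(s)\,ds. \tag{5.1}$$

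On a compact time interval the $U_n$ are uniformly bounded, and $u$ and $Ru$ have compact ranges. So the right side of (5.1) tends to zero uniformly in $t$. The vectors $R^2f$ are dense by Lemma 2.1, and the operators $P_nU(t)-U_n(t)P_n$ are uniformly bounded. The convergence therefore extends to all of $\mathcal B$. ∎

The Corollary follows from Theorem 1 and the uniform bound on $U_n(t)$.

*Proof of Theorem 2.* Take $u(t)=e^{-tH}f$ and $v_n=R_nP_nRu$. Then $-\dot v_n-A_nv_n=D_nu$. So (5.1) holds for $t\ge0$, with the semigroups in place of the groups and the factor $-1$ in place of $-i$. The rest is unchanged. ∎

*Proof of Theorem 3.* Let $X$ be $V$ or $W$. Take $u(t)=X(t)f$ and $v_n=R_nP_nRu$. Since $Rf\in D(H)$, the function $Ru=X(\cdot)Rf$ is twice continuously differentiable, with $-(Ru)''=u$. Hence $-\ddot v_n-A_nv_n=D_nu$. Integrating the derivative of $s\mapsto V_n(t-s)v_n(s)+W_n(t-s)\dot v_n(s)$ gives
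$$\big(P_nX(t)-X_n(t)P_n\big)R^2f=X_n(t)D_nRf-D_nRu(t)-\int_0^tW_n(t-s)D_nu(s)\,ds.$$
We conclude as in Theorem 1. ∎
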